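\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand\RR{\mathbb R}
\newcommand\Erw{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\vx{\boldsymbol x}
\newcommand\vX{\boldsymbol X}
\newcommand\cE{\mathcal E}
\newcommand\dd{\mathrm d}

\begin{document}

\title{The storage capacity of intersections of halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The storage capacity of a classifier is the number of randomly labelled Gaussian points that it can fit per weight. For the intersection of $k$ halfspaces, also known as the AND machine, the classical counting argument bounds the capacity by $(1+o(1))\log_2k$, but even its order of magnitude appears to have been unknown. We prove that the capacity is $\frac12\log_2\ln k+\log_2\ln\ln k+O(1)$. Up to the $O(1)$ term, the same number of points can be fitted under every labelling. The proof combines a weighted second moment argument with Gaussian concentration.
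\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
How much random data can a simple classifier memorise? For a single halfspace in $\RR^n$ the answer is due to Cover~\cite{Cover}: it can fit about $2n$ points with random labels, and no more. Gardner's derivation of this result by the replica method~\cite{Gardner} prompted a long series of physics papers on networks that feed $k$ halfspaces into a fixed Boolean gate~\cite{EVdB}. The standard examples are the parity machine~\cite{BHK}, the committee machine~\cite{MZ} and the AND machine~\cite{GG}. A central question is how the number of points stored \emph{per weight} behaves as $k$ grows.

In this paper we answer that question for the AND machine. It accepts the points of a polyhedron with at most $k$ facets. Hence the problem is also the average case of polyhedral separability~\cite{Megiddo}: how many linear inequalities does it take to separate one random set of points from another?

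The model is the following. Let $\vx_1,\ldots,\vx_m$ be independent standard Gaussian vectors in $\RR^n$. Call a subset of $[m]$ a \emph{cap} if it equals $\{i\in[m]:w\cdot\vx_i>t\}$ for some $w\in\RR^n$ and $t\in\RR$. For $S\subset[m]$ let
$$\kappa(S)=\min\{k\geq0:S\mbox{ is a union of $k$ caps}\},$$
with $\min\emptyset=\infty$. Thus $\kappa(S)\leq k$ iff some intersection of $k$ closed halfspaces rejects the points in $S$ and accepts all the others. The \emph{storage capacity} $\alpha_{\rm c}(k)$ is the supremum of all $\alpha$ such that for $m=\lfloor\alpha kn\rfloor$ a uniformly random set $S\subset[m]$ satisfies $\kappa(S)\leq k$ with high probability (w.h.p.), i.e., with probability tending to one as $n\to\infty$.

Two bounds follow readily from the literature. Multiplying Cover's count over the $k$ halfspaces, as Mitchison and Durbin did~\cite{MD}, gives $\alpha_{\rm c}(k)\leq(1+o(1))\log_2k$. In the other direction, Gaussian polytopes are neighbourly~\cite{DT}, which gives $\alpha_{\rm c}(k)=\Omega(1/\ln k)$. For specially constructed points the logarithm is the truth, because intersections of $k$ halfspaces in dimension $n\geq4$ have VC dimension $\Theta(nk\ln k)$~\cite{BEHW,CMK}. For random points we are not aware of a previous result that decides whether $\alpha_{\rm c}(k)$ is bounded.

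\subsection{Results}
The main theorem determines the capacity up to an additive constant. Let
$$\alpha^*(k)=\frac12\log_2\ln k+\log_2\ln\ln k.$$

\begin{theorem}\label{Thm_main}
There exist constants $C,k_0$ such that the following is true for every fixed $k\geq k_0$.
\begin{enumerate}[(i)]
\item If $m\leq(\alpha^*(k)-C)kn$, then w.h.p.\ every set $S\subset[m]$ satisfies $\kappa(S)\leq k$.
\item If $m\geq(\alpha^*(k)+C)kn$, then w.h.p.\ a uniformly random set $S\subset[m]$ satisfies $\kappa(S)>k$.
\end{enumerate}
In particular, $\alpha_{\rm c}(k)=\frac12\log_2\ln k+\log_2\ln\ln k+O(1)$.
\end{theorem}

\noindent
So the capacity does diverge, but only like the logarithm of the Mitchison--Durbin bound. Part (i) says that the points are shattered. Hence an adversary who chooses the labels after inspecting the points can lower the capacity by no more than a constant.

Theorem~\ref{Thm_main} follows from a more general statement, which covers biased labels and allows the number of halfspaces to grow with the dimension. Let $H(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$ and
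$$L(a)=\frac12\ln\ln a+\ln\ln\ln a.$$

\begin{theorem}\label{Thm_general}
For every $\eps\in(0,1/2]$ there exist $C_1,a_0,c>0$ such that whenever $a=m/n$ satisfies $a_0\leq a\leq n^{1/3}$, the following statements hold with probability at least $1-e^{-cn}$.
\begin{enumerate}[(i)]
\item Every set $S\subset[m]$ of size $s\leq(1-\eps)m$ satisfies
$$\kappa(S)\leq\frac{aH(s/m)}{L(a)}+\frac{C_1a}{L(a)^2}.$$
\item For every integer $s\in[\eps m,(1-\eps)m]$, all but at most $e^{-n}\binom ms$ sets $S\subset[m]$ of size $s$ satisfy
$$\kappa(S)\geq\frac{aH(s/m)}{L(a)}-\frac{C_1a}{L(a)^2}.$$
\end{enumerate}
\end{theorem}

The physics literature also considers the \emph{tree} architecture, where the $k$ halfspaces read disjoint blocks of $n$ coordinates each. More generally, let $\vX^{(1)},\ldots,\vX^{(k)}$ be $m\times n$ matrices with an arbitrary joint distribution, each of which has independent standard Gaussian entries. Say that $S$ is \emph{stored} if $S=S_1\cup\cdots\cup S_k$, where $S_j$ is a cap with respect to the rows of $\vX^{(j)}$.

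\begin{corollary}\label{Cor_tree}
Theorem~\ref{Thm_main} remains true in this setting, with ``$S$ is stored'' in place of ``$\kappa(S)\leq k$''. In particular, the tree AND machine has capacity $\alpha^*(k)+O(1)$.
\end{corollary}

We do not identify the $O(1)$ term, and the proof does not provide an efficient algorithm for finding the halfspaces.

\subsection{Outline and related work}
The upper bound on the capacity rests on the observation that only small caps are of any use, and that small caps are much rarer than Cover's count suggests. We count them by way of the classical integral formula for the expected number of facets of a Gaussian polytope~\cite{Raynaud}. High-dimensional versions of this computation can be found in~\cite{BLR,LR}.

Most of the work goes into the lower bound. We pick the halfspaces greedily. Since the set that remains to be covered then depends on the points, we need a result on a single halfspace that holds for \emph{all} sets at once. Its proof draws on several known techniques. The second moment is weighted so that the term linear in the overlap vanishes, as in the work of Achlioptas and Peres on random $k$-SAT~\cite{AP}. The idea of boosting a second moment bound by concentration is due to Frieze~\cite{Frieze}. That many nearly orthogonal solutions yield much stronger concentration is an idea of Subag~\cite{Subag} from the theory of spherical spin glasses. Finally, we turn approximate solutions into exact ones by means of the theorem of Kashin, Garnaev and Gluskin~\cite{GarnaevGluskin,Kashin}.

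The closest rigorous work is that of Montanari, Zhong and Zhou~\cite{MZZ} on the negative perceptron. They show by moment methods that a halfspace at a large distance $t$ from the origin can avoid all the points up to density $m/n=(1+o_t(1))\ln t/Q(t)$, where $Q$ is the Gaussian tail. The same $\ln t$ is responsible for the first term of $L(a)$. We need in addition that the halfspace captures a prescribed number of other points, a second order term, and uniformity over the labels. On the physics side, Rubin, Monasson and Sompolinsky~\cite{RMS} predicted a doubly logarithmic capacity with the same leading coefficient for the tempotron. That is a different model, in which a single weight vector is applied at many instants of time.

\subsection{Notation and preliminaries}
From here on $\eps\in(0,1/2]$ is fixed and $a=m/n\in[a_0,n^{1/3}]$, where $a_0=a_0(\eps)$ is sufficiently large. Note that this forces $n$ to be large as well. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-cn}$ for an absolute constant $c>0$. We abbreviate
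$$\ell=\frac12\ln\ln a,\qquad L=L(a)=\ell+\ln(2\ell)\leq2\ell.$$
Let $\vX$ be the matrix with rows $\vx_1,\ldots,\vx_m$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. Further, $\varphi$ is the standard Gaussian density and $Q(t)=\int_t^\infty\varphi$. We use the standard estimates
\begin{equation}\label{eqMills}
\varphi(t)\leq(1+\max\{t,0\})Q(t)\quad(t\in\RR),\qquad\qquad 2Q(u)\leq e^{-u/2}\quad(u\geq0).
\end{equation}
The second one holds because $\ln Q$ is concave with slope $-\sqrt{2/\pi}$ at $0$. We also need two published results.

\begin{fact}[{\cite[Theorem II.13]{DS}}]\label{Fact_sing}
Let $d\leq n$ and $x>0$. With probability at least $1-2e^{-x^2/2}$ all $d$ singular values of a $d\times n$ standard Gaussian matrix lie within $\sqrt d+x$ of $\sqrt n$.
\end{fact}

\begin{fact}[\cite{Maurey}]\label{Fact_conc}
Let $g$ be a standard Gaussian vector in $\RR^N$ and let $\cE\subset\RR^N$ be a Borel set of positive measure. Then for all $R>0$ we have
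$\pr[\mathrm{dist}(g,\cE)\geq R]\leq e^{-R^2/4}/\pr[g\in\cE]$.
\end{fact}

\section{Outline}\label{Sec_outline}

\subsection{Small caps are scarce}
Let us first explain where $L$ comes from. A halfspace that contains only $\beta n$ of the $an$ points, with $\beta$ of order $L$, typically lies at distance $t\approx\sqrt{2\ln a}$ from the origin. Rotating its normal by an angle $1/t$ exchanges a constant fraction of these points. Hence the caps fall into roughly $t^n$ clusters, and each cluster comprises roughly $\beta^n$ caps. In Section~\ref{Sec_count} we prove the corresponding upper bound.

\begin{proposition}\label{Prop_count}
Let $\beta\geq0$. W.o.p.\ the number of caps of size at most $\beta n$ is bounded by $(500(1+\beta)\sqrt{\ln a})^n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_general}\,(ii)]
Let $\beta=2L/\eps$. By Proposition~\ref{Prop_count}, w.o.p.\ the number $N$ of caps of size at most $\beta n$ satisfies $N\leq e^{(L+C_2)n}$ for a constant $C_2=C_2(\eps)$. Fix such a set of points and choose $S$ uniformly among the sets of size $s$.

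Every cap of size greater than $\beta n$ contains a cap of size exactly $\lfloor\beta n\rfloor$. Indeed, we may perturb $(w,t)$ so that the numbers $w\cdot\vx_i$ are distinct, and then increase $t$. Thus, the probability that $S$ contains a cap of size greater than $\beta n$ is at most
$$N(1-\eps)^{\lfloor\beta n\rfloor}\leq2e^{(C_2-L)n}\leq e^{-n}/2.$$
Moreover, at most $N^k$ sets are unions of $k$ or fewer caps of size at most $\beta n$, because $\emptyset$ is a cap. Since $\binom ms\geq e^{mH(s/m)}/(m+1)$, for $k\leq(aH(s/m)-2)/(L+C_2)$ the probability that $S$ is such a union is at most $(m+1)e^{-2n}\leq e^{-n}/2$. Hence, with probability at least $1-e^{-n}$,
$$\kappa(S)>\frac{aH(s/m)-2}{L+C_2}\geq\frac{aH(s/m)}{L}-\frac{(C_2+1)a}{L^2}.\qedhere$$
\end{proof}

\subsection{One cap at a time}
Suppose that $I$ is the set of points to be accepted and that $J$ is the set of points that have yet to be covered. We look for a cap that misses $I$ and contains as much of $J$ as possible. Call a pair of disjoint sets $I,J\subset[m]$ \emph{admissible} if $|I|\geq\eps m$ and $|J|\geq m/\ln^2a$. For such a pair let
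$$\tau=1+|I|/|J|\in[1+\eps,\ln^2a].$$
A random set of $bn$ elements of $I\cup J$ lies within $J$ with probability about $\tau^{-bn}$. Therefore, Proposition~\ref{Prop_count} suggests that the best possible $b$ satisfies $b\ln\tau=\ell+\ln b+O(1)$. Accordingly, we define
\begin{equation}\label{eqb}
b(\tau)=\frac{L-\ln\ln\tau-C_0}{\ln\tau},\qquad\mbox{where}\quad C_0=2+\ln\frac8{c_0}+|\ln\ln(1+\eps)|,\quad c_0=\frac{1-(1+\eps)^{-1/4}}2.
\end{equation}
On the interval $[1+\eps,\ln^2a]$ we have $\ln\tau\leq4\ell$. Hence on this interval $b(\tau)$ is decreasing and
\begin{equation}\label{eqbBounds}
\ell/2\leq b(\tau)\ln\tau\leq L-2,\qquad\qquad 1/8\leq b(\tau)\leq L/\ln(1+\eps).
\end{equation}
The key step is to show that this value is attained for all admissible pairs simultaneously.

\begin{proposition}\label{Prop_cap}
W.o.p.\ for every admissible pair $I,J$ there is a cap that contains no element of $I$ and at least $b(\tau)n$ elements of $J$.
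\end{proposition}

The next lemma is the dual form of the Kashin--Garnaev--Gluskin theorem. It takes care of the last few points, and it also enters the proof of Proposition~\ref{Prop_cap}. We prove both statements in Section~\ref{Sec_uniform}.

\begin{lemma}\label{Lemma_interpol}
W.o.p.\ for every $\xi\in\RR^m$ there is $v\in\RR^n$ such that $\|\vX v-\xi\|_\infty\leq50\|\xi\|\sqrt{(\ln a)/n}$. In particular, every set of size less than $n/(10^4\ln a)$ is a cap.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm_general}\,(i)]
Assume that the conclusions of Proposition~\ref{Prop_cap} and Lemma~\ref{Lemma_interpol} hold. Let $I=[m]\setminus S$, $p=|I|/n$ and $J_0=S$, and write $r_j=|J_j|/n$. As long as $r_j\geq r_*=a/\ln^2a$, the pair $I,J_j$ is admissible. Thus, there is a cap contained in $S$ that covers at least $b(1+p/r_j)n$ elements of $J_j$. We remove them to obtain $J_{j+1}$. Once $r_j<r_*$, Lemma~\ref{Lemma_interpol} allows us to cover the rest by $O(a/\ln a)\leq a/L^2$ further caps.

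It remains to bound the number $j_*$ of greedy steps, and we may assume that $r_0\geq r_*$. The function $r\mapsto b(1+p/r)$ is increasing on $[r_*,r_0]$. Hence every step but the last satisfies $\int_{r_{j+1}}^{r_j}\dd r/b(1+p/r)\geq1$, and
$$j_*\leq1+\int_{r_*}^{r_0}\frac{\dd r}{b(1+p/r)}.$$
By \eqref{eqbBounds} the numerator in \eqref{eqb} lies between $L/4$ and $L$. Consequently,
$$\frac1{b(\tau)}\leq\frac{\ln\tau}L+\frac{4(\ln\ln\tau+C_0)\ln\tau}{L^2}\leq\frac{\ln\tau}L+\frac{4\ln^2\tau+4C_0\ln\tau}{L^2}.$$
Finally, since $p+r_0=a$,
$$\int_0^{r_0}\ln(1+p/r)\,\dd r=aH(s/m),\qquad\int_0^{r_0}\ln^2(1+p/r)\,\dd r\leq\int_0^a\ln^2(a/r)\,\dd r=2a.$$
Therefore $j_*\leq1+aH(s/m)/L+(8+4C_0)a/L^2$, as desired.
\end{proof}

\subsection{Many solutions are better than one}\label{Sec_many}
There are up to $3^m$ admissible pairs, and the second moment method by itself is far too weak for a union bound of that size. But it produces a large number of nearly orthogonal solutions, and a small perturbation of the points cannot spoil all of them. To make this precise, fix an admissible pair $I,J$ and set
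\begin{equation}\label{eqParam}
p=\frac{|I|}n,\quad r=\frac{|J|}n,\quad b=b(\tau),\quad b_+=\Big(1+\frac2L\Big)b,\quad\mu=\Big(1+\frac1L\Big)\frac b{p+r},\quad t=Q^{-1}(\mu),\quad\gamma=t^{-2}.
\end{equation}
Because $\eps a\leq p+r\leq a$, \eqref{eqbBounds} shows that $1/(8a)\leq\mu\leq L^2/a$. Hence,
\begin{equation}\label{eqt}
e^\ell=\sqrt{\ln a}\leq t\leq2\sqrt{\ln a},\qquad\tau\leq t^4,\qquad b_+\leq t.
\end{equation}
Call a vector $y\in\RR^{I\cup J}$ \emph{good} if it satisfies the following three conditions.
\begin{description}
\item[G1] $y_i\leq t$ for all $i\in I$.
\item[G2] At least $bn$ indices $i\in J$ satisfy $y_i>t+\gamma$.
\item[G3] At most $b_+n$ indices $i\in J$ satisfy $y_i>t$.
\end{description}
The first two conditions describe the desired cap, with a margin $\gamma$. The third is a truncation that keeps the second moment under control. In Section~\ref{Sec_moments} we prove the following.

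\begin{proposition}\label{Prop_many}
Let $M=\lfloor n^{2/5}\rfloor$. For every admissible pair $I,J$ there is a Borel set $\cE\subset\RR^{(I\cup J)\times[n]}$ of standard Gaussian measure at least $1/(10n)$ with the following property. For each matrix $Y\in\cE$ there exist unit vectors $w_1,\ldots,w_M\in\RR^n$ such that $Yw_1,\ldots,Yw_M$ are good and $|w_i\cdot w_j|\leq1/M$ for all $i\neq j$.
\end{proposition}

\subsection{Proof of Theorem~\ref{Thm_main} and Corollary~\ref{Cor_tree}}
Let $C_1$ be the constant from Theorem~\ref{Thm_general} for $\eps=1/10$, let $C=(3C_1+2)/\ln2$ and let $k_0$ be large. Deleting points preserves the property of being a union of $k$ caps. Hence it suffices to treat $m=\lfloor(\alpha^*(k)-C)kn\rfloor$ in (i) and $m=\lceil(\alpha^*(k)+C)kn\rceil$ in (ii). In either case $k\leq a\leq k\ln k$, so that $L(k)\leq L(a)\leq L(k)+1$. Also note that $\alpha^*(k)=L(k)/\ln2$.

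To prove (i) we claim that w.h.p.\ all $S\subset[m]$ satisfy
\begin{equation}\label{eqAllS}
\kappa(S)\leq\frac{a\ln2}{L(k)}+\frac{2C_1a}{L(k)^2}.
\end{equation}
If $|S|\leq0.9m$, this follows from Theorem~\ref{Thm_general}\,(i). For the other sets we add independent Gaussian points, all of which are to be accepted, until there are $m'=\lceil9m/8\rceil$ points. Then $0.79\leq|S|/m'\leq0.9$, and thus $m'H(|S|/m')\leq1.13\,H(0.79)\,m<m\ln2$. So Theorem~\ref{Thm_general}\,(i) for the $m'$ points yields \eqref{eqAllS}. By the choice of $m$ and $C$, the right hand side of \eqref{eqAllS} is at most
$$k\Big(1-\frac{C\ln2}{L(k)}\Big)\Big(1+\frac{3C_1}{L(k)}\Big)\leq k.$$

As for (ii), a uniformly random $S$ satisfies $H(|S|/m)=\ln2-o(1)$ w.h.p., and given its size it is uniformly distributed. Thus, by Theorem~\ref{Thm_general}\,(ii) we have w.h.p.
$$\kappa(S)\geq k\cdot\frac{L(k)+3C_1+2}{L(k)+1}\Big(1-\frac{2C_1}{L(k)}\Big)>k.$$
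This proves Theorem~\ref{Thm_main}.

In the setting of Corollary~\ref{Cor_tree}, w.h.p.\ the conclusions of Propositions~\ref{Prop_count} and~\ref{Prop_cap} and of Lemma~\ref{Lemma_interpol} hold for all $k$ matrices, by the union bound. In the proof of Theorem~\ref{Thm_general}\,(i) we then take the $j$th cap from $\vX^{(j)}$, and we assign the empty cap to any matrices left over. In the proof of Theorem~\ref{Thm_general}\,(ii) the number of unions of small caps is still at most $e^{(L+C_2)kn}$, while the bound on the probability that $S$ contains a large cap grows by a factor of $k$. The rest of the argument is unchanged. \qed

\section{Counting caps}\label{Sec_count}

\noindent{\em This section contains the proof of Proposition~\ref{Prop_count}.}

\smallskip
Almost surely any $n+1$ of the points are affinely independent, and we assume that this is so. We begin with a well-known observation.

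\begin{lemma}\label{Lemma_dist}
The distance from the origin to the affine hyperplane through $\vx_1,\ldots,\vx_n$ is distributed as $|g|/\sqrt n$, where $g$ is a standard Gaussian.
\end{lemma}
\begin{proof}
Let $A$ be the matrix with rows $\vx_1,\ldots,\vx_n$ and let $\one$ be the all-ones vector. The distance equals $1/\|A^{-1}\one\|$. As the distribution of $A$ is invariant under left multiplication by orthogonal matrices, $\|A^{-1}\one\|$ is distributed as $\sqrt n\|A^{-1}e_1\|$. The vector $A^{-1}e_1$ is orthogonal to $\vx_2,\ldots,\vx_n$ and has inner product one with $\vx_1$. Hence $1/\|A^{-1}e_1\|=|\nu\cdot\vx_1|$, where $\nu$ is a unit vector orthogonal to $\vx_2,\ldots,\vx_n$. Since $\nu$ can be chosen independently of $\vx_1$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_count}]
Let $S$ be a cap of size at most $\beta n$. Consider the cone of all $(w,t)\in\RR^{n+1}$ such that $w\cdot\vx_i\geq t$ for $i\in S$ and $w\cdot\vx_i\leq t$ for $i\notin S$. This cone is not $\{0\}$, and it contains no line because $m>n$. Thus it has an extreme ray, on which $n$ of the constraints are tight. This ray describes an oriented hyperplane through exactly $n$ of the points. The set $S$ consists of the points strictly beyond the hyperplane, together with some of the $n$ points on it. So the number $N$ of caps of size at most $\beta n$ is bounded by $2^n$ times the number of oriented hyperplanes through $n$ points that have at most $\beta n$ points beyond them. By Lemma~\ref{Lemma_dist},
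\begin{equation}\label{eqCount1}
\Erw[N]\leq2^{n+1}\binom mn\sqrt{\frac n{2\pi}}\int_\RR e^{-nx^2/2}\,\pr\left[\mathrm{Bin}(m-n,Q(x))\leq\beta n\right]\dd x.
\end{equation}
Let $\theta=1/(1+\beta)$ and $B=4(1+\beta)$. Since $m-n\geq an/2$ and $1-e^{-\theta}\geq\theta/2$, the exponential Markov inequality gives
$$\pr\left[\mathrm{Bin}(m-n,Q(x))\leq\beta n\right]\leq\exp\left(\theta\beta n-(m-n)Q(x)(1-e^{-\theta})\right)\leq\exp\left(n-naQ(x)/B\right).$$
Put $F(x)=\exp(-x^2/2-aQ(x)/B)$. As $\int F\leq\sqrt{2\pi}$ and $\binom mn\leq(ea)^n$, \eqref{eqCount1} implies
\begin{equation}\label{eqCount2}
\Erw[N]\leq2\sqrt n\,(2e^2a)^n(\sup F)^{n-1}.
\end{equation}
Let $x_0=\sqrt{2\ln a}$. If $x\geq x_0$, then $F(x)\leq1/a$. If $x\leq x_0$, then \eqref{eqMills} yields
$$F(x)\leq3(1+x_0)Q(x)e^{-aQ(x)/B}\leq3(1+x_0)B/a.$$
Thus $\sup F\leq24(1+\beta)\sqrt{\ln a}/a$. This bound exceeds $1/n$, so \eqref{eqCount2} shows that
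$$\Erw[N]\leq2n^{3/2}\big(48e^2(1+\beta)\sqrt{\ln a}\big)^n\leq\big(400(1+\beta)\sqrt{\ln a}\big)^n.$$
The assertion follows from Markov's inequality.
\end{proof}

\section{From one labelling to all labellings}\label{Sec_uniform}

\noindent{\em Here we prove Lemma~\ref{Lemma_interpol} and derive Proposition~\ref{Prop_cap} from Proposition~\ref{Prop_many}.}

\subsection{Proof of Lemma~\ref{Lemma_interpol}}
For completeness we include the usual argument from compressed sensing~\cite{CRT}. Let $d=\lfloor n/(100\ln a)\rfloor$. Then $\binom md\leq(em/d)^d\leq e^{n/50}$. Hence, by Fact~\ref{Fact_sing} with $x=\sqrt n/4$ and the union bound, w.o.p.\ every $z\in\RR^m$ with at most $d$ non-zero entries satisfies
\begin{equation}\label{eqRIP}
\tfrac12\sqrt n\,\|z\|\leq\|\vX^\top z\|\leq\tfrac32\sqrt n\,\|z\|.
\end{equation}
Now let $z\in\RR^m$ be any vector with $\vX^\top z=0$. Write $z=z_0+z_1+\cdots$, where $z_0$ retains the $d$ entries of largest absolute value, $z_1$ the next $d$ entries, and so on. Then $\|z_{j+1}\|\leq\|z_j\|_1/\sqrt d$, whence $\sum_{j\geq1}\|z_j\|\leq\|z\|_1/\sqrt d$. Since $\vX^\top z_0=-\sum_{j\geq1}\vX^\top z_j$, \eqref{eqRIP} gives $\|z_0\|\leq3\sum_{j\geq1}\|z_j\|$. Thus $\|z\|\leq4\|z\|_1/\sqrt d$. By linear programming duality,
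$$\min_{v\in\RR^n}\|\vX v-\xi\|_\infty=\max\{\xi\cdot z:\vX^\top z=0,\ \|z\|_1\leq1\}\leq4\|\xi\|/\sqrt d\leq50\|\xi\|\sqrt{(\ln a)/n}.$$
If $\xi$ is the indicator vector of a set $S$ with $|S|<n/(10^4\ln a)$, then the right hand side is less than $1/2$. Hence $S=\{i:v\cdot\vx_i>1/2\}$ for the minimiser $v$. \qed

\subsection{Proof of Proposition~\ref{Prop_cap}}
For an admissible pair $I,J$ let $\vX_{I,J}$ be the matrix with rows $\vx_i$, $i\in I\cup J$, and let $\cE_{I,J}$ be the set from Proposition~\ref{Prop_many}. Fact~\ref{Fact_conc} with $R^2=8m$ shows that
$$\pr\left[\|\vX_{I,J}-Y\|_F^2\geq8m\mbox{ for all }Y\in\cE_{I,J}\right]\leq10ne^{-2m}.$$
There are at most $3^m$ pairs, and $3<e^2$. Hence w.o.p.\ for every admissible pair there is $Y\in\cE_{I,J}$ such that $\Delta=Y-\vX_{I,J}$ satisfies $\|\Delta\|_F^2<8m$. Assume that this event and the conclusion of Lemma~\ref{Lemma_interpol} hold, and fix a pair $I,J$.

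Let $w_1,\ldots,w_M$ be the vectors that Proposition~\ref{Prop_many} provides for $Y$. Their Gram matrix has ones on the diagonal, and its other entries are at most $1/M$ in absolute value. So its operator norm, which equals that of $\sum_jw_jw_j^\top$, is at most $2$. Consequently,
$$\sum_{j=1}^M\|\Delta w_j\|^2=\mathrm{tr}\Big(\Delta^\top\Delta\sum_{j=1}^Mw_jw_j^\top\Big)\leq2\|\Delta\|_F^2\leq16m.$$
Choose $j$ with $\|\Delta w_j\|^2\leq16m/M$, and extend $\Delta w_j$ by zeros to a vector $\xi\in\RR^m$. Lemma~\ref{Lemma_interpol} supplies $v\in\RR^n$ such that
$$\|\vX v-\xi\|_\infty\leq200\sqrt{\frac{a\ln a}M}<\frac1{8\ln a}\leq\frac\gamma2.$$
Here we used $a\leq n^{1/3}$, $M=\lfloor n^{2/5}\rfloor$ and \eqref{eqt}. Since $Yw_j=\vX_{I,J}w_j+\Delta w_j$, it follows that
$$|(w_j+v)\cdot\vx_i-(Yw_j)_i|<\gamma/2\qquad\mbox{for all }i\in I\cup J.$$
The vector $Yw_j$ is good. Thus, by {\bf G1} and {\bf G2} the cap $\{i\in[m]:(w_j+v)\cdot\vx_i>t+\gamma/2\}$ misses $I$ and contains at least $bn$ elements of $J$. \qed

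\section{Moment computations}\label{Sec_moments}

\noindent{\em It remains to prove Proposition~\ref{Prop_many}. We fix an admissible pair $I,J$ and keep the notation from Section~\ref{Sec_many}.}

\subsection{The weights}
Let $g$ be a standard Gaussian. The indicator of $\{g>t\}$ is correlated with $g$, and this correlation would cause pairs of solutions to align. We remove it by a small correction. Let $h(x)=\mathrm{sign}(x)\one\{|x|\leq1\}$ and $c_h=\Erw[gh(g)]=2(\varphi(0)-\varphi(1))>0.31$. Define
$$\chi(x)=\frac{\one\{x>t\}-\mu-\varphi(t)h(x)/c_h}{1-\mu},\qquad\qquad\delta=4t\mu.$$
Since $\Erw[g\one\{g>t\}]=\varphi(t)\leq(1+t)\mu$ and $t$ is large, we have
\begin{equation}\label{eqchi}
\Erw[\chi(g)]=\Erw[g\chi(g)]=0,\qquad\chi(x)=1\ \mbox{ for }x>t,\qquad|\chi(x)|\leq\delta\ \mbox{ for }x\leq t.
\end{equation}
Moreover, $\mu\leq L^2/a$ and \eqref{eqt} imply that
\begin{equation}\label{eqdelta}
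a\tau^2\delta^2\leq a^{-1/2}.
\end{equation}
In particular $\tau\delta<1$. Hence $1-\chi$ and $\psi=1+(\tau-1)\chi$ are probability densities with respect to the standard Gaussian measure. On $(t,\infty)$ they equal $0$ and $\tau$, respectively. For a unit vector $w$ let
$$W(w)=\one\{\vX_{I,J}w\mbox{ is good}\}\prod_{i\in I}(1-\chi(w\cdot\vx_i))\prod_{i\in J}\psi(w\cdot\vx_i),\qquad\qquad Z=\int W(w)\,\dd w,$$
where $\dd w$ is the uniform probability measure on the unit sphere.

\subsection{The first moment}

\begin{lemma}\label{Lemma_first}
We have $\Erw[Z]\geq2/3$.
\end{lemma}
\begin{proof}
For each unit vector $w$, $\Erw[W(w)]$ is the probability that $y$ is good, where $y$ has independent entries with densities $(1-\chi)\varphi$ for $i\in I$ and $\psi\varphi$ for $i\in J$. Condition {\bf G1} holds almost surely. The number of $i\in J$ with $y_i>t$ is binomial with mean $rn\tau\mu=(1+1/L)bn$. Further, $Q(t+\gamma)\geq\mu-\gamma\varphi(t)\geq(1-2/t)\mu$ by \eqref{eqMills}. Thus the number of $i\in J$ with $y_i>t+\gamma$ is binomial with mean at least
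$$(1-2/t)(1+1/L)bn\geq(1+1/(2L))bn.$$
Both variances are at most $2bn$. By Chebyshev's inequality, {\bf G2} or {\bf G3} fails with probability at most $10L^2/(bn)\leq80L^2/n\leq1/3$.
\end{proof}

\subsection{The second moment}
For $q\in(-1,1)$ let $g,g'$ be jointly Gaussian with mean zero, variance one and correlation $q$. Define
$$\sigma(q)=\pr[g'>t\mid g>t],\qquad\rho(q)=\Erw[\chi(g)\chi(g')],\qquad u(q)=t\sqrt{\frac{1-q}{1+q}}.$$
By \eqref{eqchi}, $\chi$ differs from the indicator of $(t,\infty)$ by at most $\delta$ pointwise. As $\mu\leq\delta$, we obtain
\begin{equation}\label{eqrho}
|\rho(q)-\mu\sigma(q)|\leq3\delta^2,\qquad\qquad\left|\Erw[\one\{g>t\}\chi(g')]-\mu\sigma(q)\right|\leq\delta^2.
\end{equation}
We need the following standard bound on the joint tail.

\begin{lemma}\label{Lemma_sigma}
For all $q\in(-1,1)$ we have $\sigma(q)\leq e^{-u(q)/2}$.
\end{lemma}
\begin{proof}
Write $g'=qg+\sqrt{1-q^2}\,g''$ with a standard Gaussian $g''$ that is independent of $g$. If $t<g<g'$, then $g''>u(q)$. Thus, by symmetry, $\pr[g>t,\,g'>t]=2\pr[t<g<g']\leq2\mu Q(u(q))$. Now apply \eqref{eqMills}.
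\end{proof}

The contribution of two unit vectors with overlap $q$ is governed by the function
$$\Psi(q)=\begin{cases}q^2/4&\mbox{if }|q|\leq1/2,\\ b_+\ln(1+(\tau-1)\sigma(q))+1/20&\mbox{if }1/2<|q|<1.\end{cases}$$

\begin{lemma}\label{Lemma_pair}
If $w,w'$ are unit vectors with $w\cdot w'=q\in(-1,1)$, then $\Erw[W(w)W(w')]\leq e^{n\Psi(q)}$.
\end{lemma}
\begin{proof}
First suppose that $|q|\leq1/2$. We drop the two indicators. Since $\Erw[\chi(g)]=0$ and $r(\tau-1)=p$,
$$\Erw[W(w)W(w')]\leq(1+\rho(q))^{pn}\left(1+(\tau-1)^2\rho(q)\right)^{rn}\leq\exp(np\tau\rho(q)).$$
Let $\hat\chi_j$ be the coefficients of $\chi$ in the orthonormal Hermite basis. By \eqref{eqchi} we have $\hat\chi_0=\hat\chi_1=0$. Therefore $\rho(q)=\sum_{j\geq2}\hat\chi_j^2q^j\leq4q^2\rho(1/2)$. Furthermore, $p\mu\leq b_+$ and $u(1/2)\geq t/2$. Hence \eqref{eqt}, \eqref{eqdelta}, \eqref{eqrho} and Lemma~\ref{Lemma_sigma} yield
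$$p\tau\rho(1/2)\leq t^5e^{-t/4}+3a^{-1/2}\leq1/16.$$
This settles the first case.

Now suppose that $|q|>1/2$. Write $\sigma=\sigma(q)$ and let $\lambda=1/(1+(\tau-1)\sigma)\leq1$. We drop the indicator in $W(w')$. Due to {\bf G3}, the indicator in $W(w)$ is at most $\lambda^{-b_+n}\prod_{i\in J}\lambda^{\one\{w\cdot\vx_i>t\}}$. Thus,
\begin{equation}\label{eqPair}
\Erw[W(w)W(w')]\leq\lambda^{-b_+n}(1+\rho(q))^{pn}\Lambda^{rn},\qquad\mbox{where}\quad\Lambda=\Erw\left[\lambda^{\one\{g>t\}}\psi(g)\psi(g')\right].
\end{equation}
Because $\psi=\tau$ on $(t,\infty)$, we have $\lambda^{\one\{g>t\}}\psi(g)=\psi(g)-\tau(1-\lambda)\one\{g>t\}$. Using \eqref{eqrho} and the identity $(1-\lambda)(1+(\tau-1)\sigma)=(\tau-1)\sigma$, we find
\begin{align*}
\Lambda&=1+(\tau-1)^2\rho(q)-\tau(1-\lambda)\left(\mu+(\tau-1)\Erw[\one\{g>t\}\chi(g')]\right)\\
&\leq1+(\tau-1)^2\mu\sigma-\tau(\tau-1)\mu\sigma+4\tau^2\delta^2=1-(\tau-1)\mu\sigma+4\tau^2\delta^2.
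\end{align*}
Since $r(\tau-1)=p$, the main terms cancel. Indeed, by \eqref{eqdelta} and \eqref{eqrho},
$$(1+\rho(q))^{pn}\Lambda^{rn}\leq\exp\left(n\left(p\mu\sigma-r(\tau-1)\mu\sigma+4a\tau^2\delta^2\right)\right)\leq\exp(4na^{-1/2})\leq e^{n/20}.$$
The assertion thus follows from \eqref{eqPair}.
\end{proof}

The next lemma compares $\Psi$ with the volume of the pairs of overlap $q$. This is where the precise choice of $b(\tau)$ is used.

\begin{lemma}\label{Lemma_Psi}
For all $q\in(-1,1)$ we have $\Psi(q)\leq L+1$ and $\Psi(q)+\frac12\ln(1-q^2)\leq-q^2/20$.
\end{lemma}
\begin{proof}
By \eqref{eqb} and \eqref{eqbBounds},
\begin{equation}\label{eqbplus}
b_+\ln\tau\leq b\ln\tau+2=L-\ln\ln\tau-C_0+2\leq L.
\end{equation}
This implies the first assertion. Let $f(q)=\Psi(q)+\frac12\ln(1-q^2)$. If $|q|\leq1/2$, then $f(q)\leq-q^2/4$. Hence assume that $|q|>1/2$ and write $u=u(q)$. It suffices to show that $f(q)\leq-1/20$.

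If $u\geq\sqrt t$, then \eqref{eqt} and Lemma~\ref{Lemma_sigma} give
$$f(q)\leq t^5e^{-\sqrt t/2}+\frac1{20}+\frac12\ln\frac34\leq-\frac1{20}.$$
So let $u<\sqrt t$. The function $D(x)=-\ln\left(1/\tau+(1-1/\tau)e^{-x/2}\right)$ is increasing and satisfies $D(0)=0$ and $D'(x)=(1-e^{D(x)}/\tau)/2$. Since $\sqrt{1-q^2}=(1+q)u/t$, Lemma~\ref{Lemma_sigma} shows that
\begin{equation}\label{eqf}
f(q)\leq b_+(\ln\tau-D(u))+\ln(2u/t)+1/20.
\end{equation}
There are two cases.
\begin{description}
\item[Case 1: $D(u)\geq\frac34\ln\tau$] Since $u<\sqrt t$ and $\ln t\geq\ell$, \eqref{eqbplus} and \eqref{eqf} yield $f(q)\leq L/4-\ell/2+1\leq-1$.
\item[Case 2: $D(u)<\frac34\ln\tau$] Then $D'\geq(1-\tau^{-1/4})/2\geq c_0$ on $[0,u]$, and thus $b_+D(u)\geq c_0bu\geq1+\ln(c_0bu)$. Hence \eqref{eqf} gives
$$f(q)\leq b_+\ln\tau-\ln t-\ln b+\ln(2/c_0)-19/20.$$
By \eqref{eqbBounds} and \eqref{eqt} we have $\ln t+\ln b\geq\ell+\ln(\ell/2)-\ln\ln\tau=L-\ln\ln\tau-\ln4$. Combining this with \eqref{eqbplus}, we obtain $f(q)\leq2+\ln(8/c_0)-C_0-19/20\leq-19/20$.
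\end{description}
In both cases $f(q)\leq-1/20$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_many}}
The overlap of two independent uniform unit vectors has density at most $\sqrt n(1-q^2)^{(n-3)/2}$. By Lemma~\ref{Lemma_Psi},
$$\sqrt n(1-q^2)^{(n-3)/2}e^{n\Psi(q)}\leq\sqrt n\,e^{3(L+1)}e^{-(n-3)q^2/20}\leq\frac n2e^{-(n-3)q^2/20}.$$
Let $Z'=\iint\one\{|w\cdot w'|>1/M\}W(w)W(w')\,\dd w\,\dd w'$. Integrating the bound from Lemma~\ref{Lemma_pair} over $q$, we get
$$\Erw[Z^2]\leq n,\qquad\qquad\Erw[Z']\leq n\exp\Big(-\frac{n-3}{20M^2}\Big)\leq n\exp(-n^{1/5}/40).$$
Lemma~\ref{Lemma_first} and the Paley--Zygmund inequality show that $\pr[Z\geq1/3]\geq\Erw[Z]^2/(4\Erw[Z^2])\geq1/(9n)$. By Markov's inequality, $\pr[Z'\geq1/(9M^2)]\leq1/(90n)$. Hence the set $\cE$ of all values of the matrix $\vX_{I,J}$ for which
$$Z\geq1/3\qquad\mbox{and}\qquad Z'<1/(9M^2)$$
has Gaussian measure at least $1/(10n)$.

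Given a matrix $Y\in\cE$, draw $w_1,\ldots,w_M$ independently from the distribution $W(w)\,\dd w/Z$ that it defines. Almost surely all the vectors $Yw_j$ are good. Moreover, the probability that $|w_i\cdot w_j|>1/M$ for some $i\neq j$ is at most $M^2Z'/Z^2<1$. Thus there is a choice of $w_1,\ldots,w_M$ with the required properties. \qed

\end{document}
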